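# Closed-form Pre-localization of Massive Black Hole Binaries with Guaranteed Coverage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Space-borne gravitational-wave (GW) detectors will see massive black hole binaries (MBHBs) before they merge, but telescopes can use the warning only if the sky map is fast, small and reliable. For a TianQin source 15 minutes from merger, the normalizing flow of Zhang *et al.* gives a 90% area of 20 deg², about four times that of a four-hour sampling run. We show that in the low-frequency TianQin response, sky position, polarization and distance are equivalent to two complex linear amplitudes, for any waveform. We then construct two sky regions that need no training and have at least their nominal coverage for each source, at any signal-to-noise ratio (SNR). The first uses templates. At high SNR its area can be brought arbitrarily close to a lower bound that we prove for all regions with this coverage. For the benchmark source the leading-order optimum is 5.5 deg², and the lower bound at the actual SNR is 5.1 deg². The second region needs only three inner products of the data and an upper limit on the weaker circular polarization. For limits equivalent to inclinations of 31° and 37° (the true value is 30°), its area is provably below 10.7 and 16.7 deg² with probability at least 95%. All results are analytic, and no simulations or timings are reported.

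## I. Introduction

Ground-based interferometers have observed merging black holes since 2015 [1]. TianQin [2] and LISA [3] will do the same for MBHBs, whose millihertz signals become detectable well before coalescence. Binaries surrounded by gas may also produce brief electromagnetic (EM) transients in their last orbits [4]. Most of the SNR arrives in those same orbits, so the most useful sky map is the one for which there is least time.

Three classes of methods address this problem. The first makes stochastic sampling cheaper, for example by heterodyning [5,6]. The second trains a neural posterior estimator. For TianQin, Zhang *et al.* [7] obtain eight sky modes covering 20.4 deg² in about a minute, while their parallel-tempered Markov chain Monte Carlo (PTMCMC) reference gives 5.3 deg² in four hours. LISA pipelines correct the network with the likelihood. DINGO uses importance sampling, with an efficiency that falls from 50% to 0.05% between its examples at SNR 87 and 1000 [8]. TRUFFLE reweights in about five minutes on one GPU [9], and HERON refines by MCMC in about ten [10]. The calibration of these networks is checked with injections, on average over a prior. The third class removes extrinsic parameters by analytic maximization or fast marginalization [11–13], but still treats the sky numerically.

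The closest analytic work is that of Marsat, Baker and Dal Canton [14]. They identified the eight sky modes and used complex combinations of the two channels to explain the degeneracies of the (2,2) harmonic. Baibhav, Berti and Cardoso [15] localized ringdowns from amplitude ratios and phase differences, and Fairhurst [16] used approximate circular polarization for ground-based networks. Yi *et al.* [17] recently left open the choice of less degenerate angular variables for LISA.

In this work we replace the learned sky map by explicit regions with proved properties. We obtain (i) coordinates in which the likelihood is exactly Gaussian in sky position, polarization and distance; (ii) coverage for each source at finite SNR; and (iii) asymptotically matching upper and lower bounds on the area. To our knowledge, no existing MBHB pipeline has (ii) or (iii). The statistical devices are established ones and are credited where they are used.

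Section II derives the signal model. Sections III and IV construct the template-based and template-free regions. Section V gives the lower bound and the comparison with Ref. [7], and Sec. VI concludes. The longer proofs are in the appendices.

## II. Data model

### A. Massive black hole binary GW signal

We work in the long-wavelength limit and neglect the acceleration of the constellation's center. Masses and arrival times are those seen at the detector. Section V C discusses these approximations.

The TianQin triangle rotates at a known rate $\Omega$ in a fixed plane, which we take as the $xy$ plane. With $\mathbf m=\hat{\mathbf x}+i\hat{\mathbf y}$, the strain-equivalent channels $A,E$ combine into the de-rotated channel

$$Z(t)=e^{2i\Omega t}(A+iE)=\tfrac12 m^im^jh_{ij}.\tag{1}$$

Let $(\theta,\phi)$ be the source direction in this frame, $\psi$ the polarization angle, $D$ the luminosity distance, and $h=h_+-ih_\times$ the waveform at unit distance.

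**Theorem 1.** *For any waveform,*

$$Z=a\,h+\bar b\,\bar h,\qquad a=\frac{\cos^4(\theta/2)}{D}e^{2i(\phi-\psi)},\qquad b=\frac{\sin^4(\theta/2)}{D}e^{-2i(\phi+\psi)}.\tag{2}$$

*Every $(a,b)\in\mathbb C^2$ with $ab\neq0$ arises from exactly four choices of $(D,\theta,\phi,\psi\bmod\pi)$, given by*

$$w\equiv\frac ba=\tan^4\frac\theta2\,e^{-4i\phi},\qquad D=\big(|a|^{1/2}+|b|^{1/2}\big)^{-2},\qquad\psi=\phi-\tfrac12\arg a.\tag{3}$$

*Proof.* Write $h_{ij}=\mathrm{Re}(h\,v_iv_j)/D$ with $\mathbf v=e^{-i\psi}(\mathbf e_\theta-i\mathbf e_\phi)$. Since $\mathbf m\cdot\mathbf e_\theta=\cos\theta\,e^{i\phi}$ and $\mathbf m\cdot\mathbf e_\phi=ie^{i\phi}$,

$$\mathbf m\cdot\mathbf v=2\cos^2(\theta/2)e^{i(\phi-\psi)},\qquad\mathbf m\cdot\bar{\mathbf v}=-2\sin^2(\theta/2)e^{i(\phi+\psi)}.$$

Inserting these in $Z=[h(\mathbf m\cdot\mathbf v)^2+\bar h(\mathbf m\cdot\bar{\mathbf v})^2]/4D$ gives Eq. (2). The moduli of $a,b$ fix $D$ and $\theta$, the phase of $w$ fixes $\phi$ modulo $\pi/2$, and $\arg a$ then fixes $\psi$. ∎

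The $\mathcal F$-statistic [11] is linear at fixed sky position, whereas here the sky position is itself contained in the linear amplitudes. The mirror map $(h,a,b)\to(\bar h,\bar b,\bar a)$ leaves $Z$ unchanged and sends $\theta\to\pi-\theta$. Together with the four roots, it gives the eight modes of Ref. [14]. We parametrize the member of each mirror pair with inclination $\iota<\pi/2$ and always report all eight images.

For the $\ell=m$ harmonics of a nonprecessing binary, $\iota$ and the orbital phase $\phi_c$ can also be eliminated. The spin-weighted harmonics give

$$h=\cos^4\tfrac\iota2\,e^{2i\phi_c}P+\sin^4\tfrac\iota2\,e^{-2i\phi_c}\bar P,\qquad P=\sum_{m\ge2}\kappa^{m-2}h_m,\qquad\kappa=\sin\iota\,e^{i\phi_c},\tag{4}$$

where $h_m$ is a constant multiple of $h_{mm}$. Set $\xi=\tan^4(\iota/2)e^{4i\phi_c}$ and $(a',b')=\cos^4(\iota/2)e^{2i\phi_c}(a,b)$. Then

$$Z=u_1P+\bar u_2\bar P,\qquad u_1=a'+\xi\bar b',\qquad u_2=b'+\xi\bar a'.\tag{5}$$

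Because $u_1-\xi\bar u_2=(1-|\xi|^2)a'$ and $u_2-\xi\bar u_1=(1-|\xi|^2)b'$,

$$\tan^4\frac\theta2\,e^{-4i\phi}=\frac{u_2-\xi\bar u_1}{u_1-\xi\bar u_2},\qquad\xi=\left(\frac{\kappa}{1+\sqrt{1-|\kappa|^2}}\right)^4.\tag{6}$$

Here $u_1,u_2$ are the two quadrupole amplitudes, and $\kappa$ is the ratio of the coefficients of $h_3$ and $h_2$. Equation (6) therefore turns matched-filter amplitudes directly into a sky position, for every $\iota<\pi/2$.

### B. Noise and source assumptions

Let $x=(a,b)\in\mathbb R^4$, and let $\mu$ collect the other $n_\mu$ parameters. For the sources of Ref. [7], $\mu=(\mathcal M_c,\eta,t_c,\iota,\phi_c)$. By Theorem 1 the whitened data are

$$d=H(\mu)x+n,\qquad n\sim\mathcal N(0,\mathbb 1_N),\tag{7}$$

with $H$ an $N\times4$ matrix and SNR $\rho=\|H(\mu)x\|$. This form allows any known Gaussian covariance, data gaps and an abrupt end of the segment.

We assume that $H$ is twice continuously differentiable and has rank four on a compact box of $\mu$, which excludes edge-on orbits. A source $(\mu_0,x_0)$ is *regular* if:

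- $\mu_0$ is interior to the box and $|w_0|\notin\{0,1,\infty\}$;
- its Fisher matrix is nonsingular;
- no other $\mu$ in the box reproduces its signal.

Regularity is needed only for asymptotic areas and costs, never for coverage.

Some results assume *symmetric noise*, meaning that $\mathrm{Re}\,Z$ and $\mathrm{Im}\,Z$ carry independent stationary noise with the same spectrum. Let $d_1,d_2,h_R,h_L\in\mathbb C^{n_f}$ be the whitened positive-frequency parts of $Z,\bar Z,h,\bar h$. Then

$$d_1=a\,h_R+\bar b\,h_L+n_1,\qquad d_2=b\,h_R+\bar a\,h_L+n_2,\tag{8}$$

with independent unit-variance noise in each real component. Define $\rho_{R,L}=|x|\,\|h_{R,L}\|$ and $\epsilon=\rho_L/\rho_R<1$. The triangle inequality gives

$$\rho_R\le\frac{\rho}{1-\epsilon},\qquad\rho_L\le\frac{\epsilon\rho}{1-\epsilon}.\tag{9}$$

The *ideal model* has symmetric noise and the waveform (4), with $P$ supported at positive frequencies as in the stationary-phase approximation. In that model $\epsilon=\tan^4(\iota/2)$.

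We also represent $w$ on the Poincaré sphere, by

$$\mathbf p(w)=\frac{(2\,\mathrm{Re}\,w,\ 2\,\mathrm{Im}\,w,\ 1-|w|^2)}{1+|w|^2},\qquad p_3=\cos\Theta.\tag{10}$$

Since $w^{1/4}$ is a stereographic coordinate on the sky, each of the eight images has the area element

$$d\Omega_{\rm sky}=j(w)\,d^2w=\frac{\sin^2\theta}{16\sin^2\Theta}\,d\Omega_{\mathbf p},\qquad j(w)=\frac{\sin^2\theta}{16|w|^2}.\tag{11}$$

A sky region is *valid at level $1-\alpha$* if, for each source, it contains the true direction with probability at least $1-\alpha$. It then also has that coverage under every prior. The two poles have zero area and are always included.

## III. Template-based sky localization

### A. Construction and coverage

At fixed $(w,\mu)$ the signal is real-linear in $a$. Let $\hat a$ be the least-squares estimate, and let $J_a,J_\mu,J_w$ be the derivatives of the signal at $(\hat a,\mu,w)$. Let $\Pi_0,\Pi_1,\Pi_2$ project onto the column spans of $J_a$, $(J_a,J_\mu)$ and $(J_a,J_\mu,J_w)$. We accept $(w,\mu)$ if

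$$K\equiv\|(\Pi_2-\Pi_1)d\|^2\le k,\qquad\|(\Pi_1-\Pi_0)d\|^2\le k',\qquad\|(1-\Pi_0)d\|\le R.\tag{12}$$

The region $\mathcal C$ consists of the images of all $w$ that are accepted for some $\mu$. The thresholds must satisfy

$$e^{-k/2}+\Pr(\chi^2_{n_\mu}>k')+\Pr(\chi^2_N>R^2)\le\alpha.\tag{13}$$

For $\alpha=0.1$ and $n_\mu=5$ we take $k=4.82$, $k'=15.1$ and $R=\sqrt N+4.3$. The construction combines the conditioning argument of Milliken and Graybill [18] with the projection of an efficient score test [19].

Let $\Sigma$ be the $w$ block of the inverse Fisher matrix, and define

$$\mathcal A_F=16\pi\ln(1/\alpha)\,j(w_0)\sqrt{\det\Sigma}.\tag{14}$$

The limit $\rho\to\infty$ is taken by scaling $x_0$ at fixed $N$ and fixed thresholds.

**Theorem 2.** *(a) The region $\mathcal C$ is valid at level $1-\alpha$ at every SNR.*

*(b) Uniformly near a regular source, its expected area is at most*

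$$\frac{k}{2\ln(1/\alpha)}\,\mathcal A_F\,\big[1+O(\rho^{-1/2})\big].$$

The prefactor is 1.047 for the thresholds above. Increasing $k'$ and $R$ brings it arbitrarily close to 1.

*Proof.* (a) At the true $(w,\mu)$, the estimate $\hat a$ depends only on $\Pi_0d$. It is therefore independent of the residual $(1-\Pi_0)d=(1-\Pi_0)n$. Conditionally on $\hat a$ the projectors are fixed, so the first two statistics in Eq. (12) are $\chi^2$ variables with at most 2 and $n_\mu$ degrees of freedom. The third is at most $\|n\|$. The union bound and Eq. (13) give the claim.

(b) Write the signal as $\rho\,s(\vartheta)$ with $\vartheta=(a/\rho,\mu,w)$. Let $J$ now denote the Jacobian of $s$ at the true value $\vartheta_0$, and let $\Pi$ be $\Pi_2-\Pi_1$ there.

Suppose $\|n\|\le\rho^{1/4}$. An accepted pair and its $\hat a$ define a $\vartheta$ with $\|s(\vartheta)-s(\vartheta_0)\|\le(R+\|n\|)/\rho$. Compactness and uniqueness force $\vartheta\to\vartheta_0$, and the full rank of $J$ gives $|\vartheta-\vartheta_0|=O(\rho^{-3/4})$. The residual is then $n-\rho J(\vartheta-\vartheta_0)+O(\rho^{-1/2})$, and the projectors differ from those at $\vartheta_0$ by $O(\rho^{-3/4})$. Since $\Pi$ annihilates $J_a$ and $J_\mu$,

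$$\sqrt K=\|\Pi n-\rho\,\Pi J_w(w-w_0)\|+O(\rho^{-1/2}).\tag{15}$$

The leading term does not depend on $\mu$, and the Schur complement formula gives $\rho^2J_w^T\Pi J_w=\Sigma^{-1}$. All accepted $w$ thus lie in one ellipse of area $\pi[\sqrt k+O(\rho^{-1/2})]^2\sqrt{\det\Sigma}$, on which $j=j(w_0)+O(\rho^{-3/4})$. Multiplying by $8j$ gives the bound. The event $\|n\|>\rho^{1/4}$ has probability smaller than any power of $1/\rho$, and on it the area is at most $4\pi$. The constants are uniform near $\vartheta_0$ because regularity is an open condition. ∎

Part (a) uses only linearity in $D^{-1}e^{-2i\psi}$ at fixed direction and $\mu$. It therefore also holds for the full response of TianQin or LISA, with the direction in place of $w$.

### B. Finite template search

By Theorem 1, one template tests the whole sky. The statistics (12) are explicit functions of $w$ once we know $\|d\|$, the $4(n_\mu+1)$ inner products of $d$ with the columns of $H$ and $\partial_\mu H$, and the Gram matrix of those columns. By Eq. (15), the best-fit template alone gives the limiting ellipse, so a provisional map can be issued from it.

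The finite-SNR guarantee needs the union over $\mu$, which can be made finite. Choose $C$ such that $\|H(\mu)x-H(\mu')x\|\le C|\mu-\mu'|\,\|H(\mu)x\|$ on the box, and fix a tolerance $\delta$.

1. Trisect every remaining cell along each axis.
2. Discard a cell with center $\mu_c$ and radius $\varrho$ if the distance from $d$ to the range of $H(\mu_c)$ exceeds $R+C\varrho\|d\|$.
3. Repeat until $C\varrho(\|d\|+R)\le\delta$, then apply Eq. (12) at the surviving centers.

The output is a subset of $\mathcal C$, so the area bound still holds. Appendix A shows that its miss probability is at most $\Phi(\Phi^{-1}(\alpha)+\delta)+\Pr(\chi^2_N>R^2)$, where $\Phi$ is the normal distribution function. For a regular source and $\|n\|\le R$, the search uses $O(\log\rho+\delta^{-n_\mu})$ templates. We have not evaluated the constant, which may be large.

### C. Sky area in closed form

Define

$$\mathcal A_0=\frac{4\pi\ln(1/\alpha)}{\rho^2}\frac{\sin^2\theta}{\sin^2\Theta}=\frac{4\pi\ln(1/\alpha)}{\rho^2}\,\frac{(1+6\cos^2\theta+\cos^4\theta)^2}{\sin^6\theta}.\tag{16}$$

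We show that in the ideal model, with all parameters unknown,

$$\frac{\sqrt{g_+g_-}}{(1-\epsilon^2)^2}\,g_-\le\frac{\mathcal A_F}{\mathcal A_0}\le\frac{\sqrt{g_+g_-}}{(1-\epsilon^2)^2}\left[g_++\frac{\rho^2V\cos^2\Theta}{2g_-}\right].\tag{17}$$

Here $g_\pm=1+\epsilon^2\pm2\epsilon\sin\Theta$, and $V$ is the Fisher variance $\mathbb E|\delta\xi|^2$ in the phase convention fixed next.

The signal is $(u_1P,u_2P)$. For any nonzero complex $c(\mu)$, the rescaling $(P,u,\xi)\to(P/c,\ cu,\ \xi c/\bar c)$ preserves both the signal and the first relation in Eq. (6). Take $c=\langle P_0,P\rangle/\|P_0\|$, where $P_0$ is the true waveform and $\langle f,g\rangle=\sum\bar fg$. The rescaled $P$ has unit norm at the true point, and its derivatives are orthogonal to $P_0$. The Fisher matrix in $(u,\mu)$ is thus block diagonal, with the identity as its $u$ block.

Differentiating Eq. (6), with $a'$ rescaled like $u$, gives

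$$(1-\epsilon^2)a'\,\delta w=\omega-(1-|w|^2)\bar a'\,\delta\xi,\qquad\omega=\delta u_2+w\xi\,\delta\bar u_2-w\,\delta u_1-\xi\,\delta\bar u_1.\tag{18}$$

The two terms are uncorrelated. We have $\mathbb E|\omega|^2=2(1+|w|^2)(1+\epsilon^2)$ and $\mathbb E\,\omega^2=8w\xi$, so the covariance of $\omega$ has eigenvalues $(1+|w|^2)g_\pm$. Hence

$$\sqrt{\det\Sigma}=\frac{(1+|w|^2)\sqrt{g_+g_-}}{(1-\epsilon^2)^2|a'|^2}\sqrt{\det(1+M)},\qquad M\ge0,\qquad\mathrm{tr}\,M\le\frac{(1-|w|^2)^2|a'|^2V}{(1+|w|^2)g_-}.$$

By Eq. (5), $\rho^2=|u|^2$ lies between the two values $|a'|^2(1+|w|^2)g_\pm$. Using $1\le\sqrt{\det(1+M)}\le1+\tfrac12\mathrm{tr}\,M$ and $\mathcal A_F/\mathcal A_0=\rho^2\sqrt{\det\Sigma}/(1+|w|^2)^2$ proves Eq. (17).

Uncertainty in the masses, merger time and orientation enters only through

$$V=\epsilon^2\left[\frac{16\,\mathrm{Var}(\iota)}{\sin^2\iota}+\mathrm{Var}(\arg\xi)\right],$$

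which carries the factor $\epsilon^2=\tan^8(\iota/2)$.

## IV. Template-free sky localization

At moderate inclination the optimal area hardly depends on the waveform, which suggests dropping the templates. Assume symmetric noise and form the Stokes parameters of the data,

$$I=\|d_1\|^2+\|d_2\|^2,\qquad\boldsymbol\sigma=\big(2\,\mathrm{Re}\langle d_1,d_2\rangle,\ 2\,\mathrm{Im}\langle d_1,d_2\rangle,\ \|d_1\|^2-\|d_2\|^2\big).\tag{19}$$

The only other input is an upper limit $B$ on $\rho_L$ that fails with probability at most $\alpha_B$. In the ideal model, Eq. (9) gives such a limit from limits on $\iota$ and $\rho$. It may be computed from the same data, as in the method of Berger and Boos [20].

Let $\mathcal S$ consist of the images of all $w$ whose $\mathbf p=\mathbf p(w)$ satisfies

$$|\boldsymbol\sigma\times\mathbf p|^2\le k\,(I+\boldsymbol\sigma\cdot\mathbf p)(2+B^2p_3^2),\qquad I-\boldsymbol\sigma\cdot\mathbf p\le2(B+R')^2.\tag{20}$$

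**Theorem 3.** *For $k\ge4$, any waveform and any SNR, $\mathcal S$ misses the source with probability at most $e^{-k/2}+\alpha_B+\Pr(\chi^2_{2n_f}>R'^2)$.*

The choice $k=4.82$, $\alpha_B=0.01$, $R'=\sqrt{2n_f}+4.3$ gives a valid 90% region.

*Proof.* We filter a null stream [21] with a statistically independent stream, as in Kleibergen's test [22]. Set

$$d_\parallel=\frac{d_1+\bar wd_2}{\sqrt{1+|w|^2}},\qquad d_\perp=\frac{d_2-wd_1}{\sqrt{1+|w|^2}}.$$

This transformation is unitary, so the two streams have independent noise and the same Gram determinant as $d_1,d_2$. Expanding the norms and using that determinant gives

$$\|d_{\parallel,\perp}\|^2=\frac{I\pm\boldsymbol\sigma\cdot\mathbf p}{2},\qquad K'\equiv\frac{|\langle d_\parallel,d_\perp\rangle|^2}{\|d_\parallel\|^2}=\frac{|\boldsymbol\sigma\times\mathbf p|^2}{2(I+\boldsymbol\sigma\cdot\mathbf p)}.\tag{21}$$

Equation (20) thus reads $K'\le k(1+B^2p_3^2/2)$ and $\|d_\perp\|\le B+R'$.

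At the true $w$, $h_R$ cancels from $d_\perp$. The remaining signal is $\bar a(1-|w|^2)h_L/\sqrt{1+|w|^2}$, whose norm is $|p_3|\rho_L$. Conditionally on $d_\parallel$, $K'$ is therefore a noncentral $\chi^2_2(\nu^2)$ variable with $\nu\le|p_3|\rho_L$. Appendix B proves

$$\Pr\big[\chi^2_2(\nu^2)>k(1+\nu^2/2)\big]\le e^{-k/2}\qquad(k\ge4).\tag{22}$$

With $\rho_L$ in place of $B$, the two tests thus fail with probabilities at most $e^{-k/2}$ and $\Pr(\chi^2_{2n_f}>R'^2)$. Both tests become weaker as $B$ grows, and $B<\rho_L$ has probability at most $\alpha_B$. ∎

If $I>2(B+R')^2$, the second test excludes the hemisphere $\boldsymbol\sigma\cdot\mathbf p\le0$. The angle $\gamma$ between $\boldsymbol\sigma$ and an accepted $\mathbf p$ is then acute and obeys

$$\sin^2\gamma\le k\,(2+B^2p_3^2)\,\frac{I+|\boldsymbol\sigma|}{|\boldsymbol\sigma|^2}.\tag{23}$$

In the ideal model the mean Stokes parameters have $I=\rho^2+4n_f$ and $|\boldsymbol\sigma|=\rho^2$. At these values, and for small $\gamma$ and $\epsilon$, the area is approximately

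$$\mathcal A(\mathcal S)\simeq\frac{k\,\mathcal A_0}{2\ln(1/\alpha)}\left(1+\frac{2n_f}{\rho^2}\right)\left(1+\frac{B^2\cos^2\Theta}{2}\right).\tag{24}$$

## V. Results

### A. Smallest achievable area

The following bounds apply to every valid procedure, whatever its computational cost. They are proved in Appendix C.

**Theorem 4.** *Consider any sky region that is valid at level $1-\alpha$.*

*(a) Assume symmetric noise. Fix a source and put $y_*=(1-\epsilon)/[(1+\epsilon)\rho]$. Consider the sources with the same waveform and amplitudes $(a_0-y\bar b_0,\ b_0+y\bar a_0)$, where $\mathrm{Re}\,y$ and $\mathrm{Im}\,y$ are independent $\mathcal N(0,\tau^2y_*^2)$ variables. Choose $r$ so that the cap of radius $2\arctan r$ about $\mathbf p(w_0)$ avoids the poles and the equator, and let $\gamma_*$ be the largest sky displacement for $|y|\le r$. The area, averaged over these sources and the noise, is at least*

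$$\mathcal A_0\left(\frac{1-\epsilon}{1+\epsilon}\right)^2\frac{\tau^2}{1+\tau^2}\cos^4\frac{\gamma_*}2\left[1-\frac{e^{-r^2/(2\tau^2y_*^2)}}{\alpha\ln(1/\alpha)}\right].\tag{25}$$

*(b) For a regular source in the general model (7), with $\vartheta$ as in the proof of Theorem 2,*

$$\lim_{r\to\infty}\ \liminf_{\rho\to\infty}\ \sup_{|\vartheta-\vartheta_0|\le r/\rho}\frac{\mathbb E_\vartheta[\text{area}]}{\mathcal A_F}\ge1.$$

Theorems 2(b) and 4(b) match. At high SNR, no valid method has a smaller leading-order area than $\mathcal A_F$ throughout a neighborhood of a regular source.

### B. Accuracy and latency

The three injections of Ref. [7] have ecliptic coordinates $\lambda=\beta=\pi/3$ and five days of data sampled at 0.01 Hz, so we take $n_f=2160$. We use the inclination $\iota=\pi/6$ from its injection table (its text also quotes $\pi/3$). In the ideal model this gives $\epsilon=0.0052$, and $\rho_L<1$ in all three cases.

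The TianQin normal is at $(120.5^\circ,-4.7^\circ)$ [23]. Hence $\cos\theta=0.1744$, $|w|=0.4942$ and $\Theta=0.918$. At the 90% level,

$$\mathcal A_0=1.460\times10^5\,\rho^{-2}\ \mathrm{deg}^2.$$

**Table I.** Sky areas at 90%, in deg². The flow and PTMCMC values are quoted from Ref. [7]; for PTMCMC we list its clustered area and eight times its folded area. The lower bound is Eq. (25) with $\epsilon\le0.0062$, $r=0.2$, $\tau=7$ and $\gamma_*\le0.198$. The last two columns are the approximation (24).

| Case | $\rho$ | Flow | PTMCMC | Lower bound | $\mathcal A_0$ | $\mathcal S$, $B=1$ | $\mathcal S$, $B=2$ |
|---|---|---|---|---|---|---|---|
| I | 162.9 | 20.4 | 5.28, 6.29 | 5.1 | 5.50 | 7.9 | 11.6 |
| II | 178.0 | 19.6 | 4.60, 5.98 | 4.3 | 4.61 | 6.5 | 9.5 |
| III | 123.7 | 24.1 | 9.22, 10.18 | 8.8 | 9.54 | 15.2 | 22.3 |

Equation (16) has no fitted parameter. In each case it lies between the two published PTMCMC estimates and within about 4% of the clustered one. The flow's areas are larger by factors of 2.5 to 4.2.

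For case I, Eq. (17) gives $0.99\le\mathcal A_F/\mathcal A_0\le1.009+0.187\rho^2V$. The last term is small. For example, standard errors of 3° in $\iota$ and 0.5 rad in $\arg\xi$ make it 0.056. Up to errors of that size, the leading-order area of $\mathcal C$ is about 6 deg², against 20.4 deg² for the flow.

For $\mathcal S$ there is a bound that involves no asymptotics. Take the position and SNR of case I, symmetric noise, and any waveform with $\rho_L\le1$. Appendix B shows that with probability at least 0.95, simultaneously for all $B\le2$,

$$\mathcal A(\mathcal S)\le8.7\,(1+0.23B^2)\ \mathrm{deg}^2.\tag{26}$$

This is 10.7 deg² for $B=1$ and 16.7 deg² for $B=2$, which correspond to inclination limits of 31.2° and 36.7°. The smallest flow area among the ten noise realizations of Ref. [7] is 19.3 deg².

After a few Fourier transforms to condition the data, Eq. (19) costs $8n_f\approx2\times10^4$ multiply-adds. The inner products for one template of Sec. III cost about $3\times10^6$. The flow of Ref. [7] has 50 transforms with 32 blocks of width 256, so its $10^4$ samples cost more than $10^{12}$, after 440 hours of training. Our counts exclude waveform generation, the template search and the determination of $B$, so they are not an end-to-end comparison.

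### C. EM follow-up and robustness

In case I the optimal region is close to eight discs of radius 0.47°. The eight images give identical data in this response model, so a valid region must contain each with probability at least 90%. Wide-field telescopes therefore still need eight pointings. Narrow-field instruments gain from the smaller area: for a 0.44 deg² field, the tiling rule of Ref. [7] gives 14 pointings for 6 deg² instead of 46.

Four limitations apply.

*Finite-SNR area.* The coverage of $\mathcal C$ holds at every SNR, but its area bound is asymptotic. We have not verified smoothness and regularity for `IMRPhenomHM`.

*The input $B$.* Equation (26) requires $B\le2$, which allows $\sin\iota$ to be overestimated by 19%. A leading-order estimate gives the third harmonic, whose relative amplitude is proportional to $\sin\iota$, an SNR of roughly 30. Such a limit is therefore plausible, but we have not proved that the benchmark data deliver it.

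*Response errors.* An unmodeled signal of norm at most $\delta$ is covered by the proof of Theorem 3 if $B|p_3|$ and $B$ in Eq. (20) become $B|p_3|+\delta$ and $B+\delta$. We estimate that the finite arm length gives a $\delta$ of a few tenths in case I, and the heliocentric acceleration much less. Taking $\delta=0.4$ raises the entry 7.9 deg² to about 10 deg².

*Data conditioning.* De-rotation makes the noise asymmetric at the percent level, which can be removed by adding noise to the quieter stream. An abrupt cut in time leaks power into $h_L$, so $\mathcal S$ would need a taper, at some cost in SNR and in $B$. Neither issue affects $\mathcal C$. Both regions assume known Gaussian noise and no overlapping sources.

## VI. Conclusion and outlook

In the low-frequency TianQin response, the sky position is the fourth root of a ratio of two linear amplitudes. We used this to build sky regions that need no training and cover each source with at least the stated probability. The template-based region approaches the smallest possible area at high SNR. On the benchmark of Ref. [7] that area is about a quarter of the flow's and agrees with the published PTMCMC result. Given an adequate limit on the weaker polarization, three inner products already improve on the flow's area at the actual SNR.

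The next step is to implement both regions with the full response and measure their latency. The coordinates $(a,b)$ may also help existing samplers and flows, since they remove the fourfold degeneracy and make the likelihood Gaussian in four parameters. They apply equally to LISA for signals that are short and low enough in frequency for its response to be treated as constant, as in Ref. [8].

## Appendix A: Guarantees for the finite search

Suppose that $\mu$ is accepted, with fitted signal $H(\mu)x$. This signal is within $R$ of $d$ and has norm at most $\|d\|$. For any cell containing $\mu$ we get $\|d-H(\mu_c)x\|\le R+C\varrho\|d\|$, so the cell is not discarded.

Let $\mu_1$ be the center of a cell containing $\mu_0$ at the first level with $C\varrho\rho\le\delta$. It does not depend on the noise. The signal $H(\mu_1)x_0$ has the true $w_0$ and lies within $\delta$ of the true signal. If it were the true signal, $(w_0,\mu_1)$ would be rejected with probability at most $\alpha$. By the Neyman–Pearson lemma, shifting a unit Gaussian by at most $\delta$ raises this to at most $\Phi(\Phi^{-1}(\alpha)+\delta)$.

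If $\|n\|\le R$, then $\rho\le\|d\|+R$, so the search does not stop before that level. Centers persist under trisection, so $\mu_1$, if accepted, is among the final centers. This proves the coverage statement.

For a regular source, the distance from the true signal to the range of $H(\mu)$ is at least $c_0\rho|\mu-\mu_0|$ for some $c_0>0$. This follows from the nonsingular Fisher matrix near $\mu_0$ and from compactness elsewhere. When $\|n\|\le R$, the surviving centers thus lie within $(2R+C\varrho\|d\|)/(c_0\rho)$ of $\mu_0$, and there are $O([1+1/(\rho\varrho)]^{n_\mu})$ of them. Summing over levels down to $\varrho\sim\delta/\rho$ gives $O(\log\rho+\delta^{-n_\mu})$.

## Appendix B: Tail and area bounds for the template-free region

*Proof of Eq. (22).* Put $t=\nu^2/2$, $z=k(1+t)/2$ and $\zeta=2\sqrt{tz}$. By the Poisson mixture representation of the noncentral $\chi^2$ law, the probability is $F(t)=\Pr(N_z\le N_t)$ for independent Poisson variables with means $z$ and $t$. Hence

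$$F'(t)=\Pr(N_z=N_t+1)-\tfrac k2\Pr(N_z=N_t)=e^{-z-t}\left[\sqrt{z/t}\,I_1(\zeta)-\tfrac k2I_0(\zeta)\right].$$

Amos's inequality [24] states that $I_1(\zeta)/I_0(\zeta)\le\zeta/\sqrt{\zeta^2+4}$ for $\zeta\ge0$. It gives $\sqrt{z/t}\,I_1/I_0\le z/\sqrt{1+tz}$. For $k\ge4$ we have $1+tz\ge1+2t(1+t)\ge(1+t)^2$, so this ratio is at most $k/2$. Thus $F'\le0$ and $F(t)\le F(0)=e^{-k/2}$. ∎

*Proof of Eq. (26).* We use Lemma 8.1 of Ref. [25]. For $X\sim\chi^2_m(\nu^2)$ and $t>0$, each of the events

$$X\ge m+\nu^2+2\sqrt{(m+2\nu^2)t}+2t,\qquad X\le m+\nu^2-2\sqrt{(m+2\nu^2)t}$$

has probability at most $e^{-t}$.

At the true $w$, the signal power in $d_\perp$ is $p_3^2\rho_L^2\le0.37$, and that in $d_\parallel$ is at least $162.9^2-0.37$. Apply the lemma with $m=4320$ and $t=5$, and Eq. (22) with $k=7$. Except with probability $2e^{-5}+e^{-3.5}<0.05$,

$$\|d_\parallel\|^2\ge29784,\qquad\|d_\perp\|^2\le4625,\qquad K'\le8.3.$$

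Since $|\boldsymbol\sigma|\ge\boldsymbol\sigma\cdot\mathbf p(w_0)=\|d_\parallel\|^2-\|d_\perp\|^2$,

$$\frac{I+|\boldsymbol\sigma|}{|\boldsymbol\sigma|^2}\le\frac{2\|d_\parallel\|^2}{(\|d_\parallel\|^2-\|d_\perp\|^2)^2}\le9.42\times10^{-5}.$$

By Eq. (21), the angle $\gamma_0$ between $\boldsymbol\sigma$ and $\mathbf p(w_0)$ has $\tan^2\gamma_0\le2(8.3)(9.42\times10^{-5})$, so $\gamma_0\le0.0396$.

For $B\le2$ we have $I\ge29784>2(B+R')^2$. Equation (23) then applies, and with $p_3^2\le1$ it gives $\gamma\le0.0523$. Every accepted point therefore has $0.826\le\Theta\le1.010$, so $p_3^2\le0.46$ and $\sin^2\Theta\ge0.54$. A second use of Eq. (23) gives $\sin^2\gamma\le9.09\times10^{-4}(1+0.23B^2)$.

A cap of this radius has area at most $1.001\pi\sin^2\gamma$. By Eq. (11), the eight sky images have total area at most $8/(16\times0.54)$ times this. The result is $2.65\times10^{-3}(1+0.23B^2)$ sr, which is Eq. (26). ∎

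## Appendix C: Proof of the lower bound

*A Gaussian shift.* Following Pratt [26], we write the expected area as an integral of inclusion probabilities. Observe $z\sim\mathcal N(y,\mathbb 1_2)$, and let a possibly randomized region include the point $y$ with probability $\chi(y,z)$. Assume coverage $1-\alpha$ for all $|y|\le r$.

Draw the true parameter from the density $\pi_\tau$ of $\mathcal N(0,\tau^2\mathbb 1_2)$. Let $m(z)$ be the marginal density and $p(y|z)$ the posterior, which is Gaussian with variance $v=\tau^2/(1+\tau^2)$. Put $\Lambda=2\pi v/\alpha$. Because $0\le\chi\le1$, we have $\chi\ge\Lambda p\chi-(\Lambda p-1)_+$. For $|y|\le r$, the inclusion probability $f(y)=\int m\chi\,d^2z$ therefore obeys

$$f(y)\ge f_0(y)\equiv\Lambda(1-\alpha)\pi_\tau(y)-\int m(z)\,[\Lambda p(y|z)-1]_+\,d^2z.$$

The function $f_0$ is radial. The set $\Lambda p\ge1$ is a disc of area $2\pi v\ln(1/\alpha)$ and posterior mass $1-\alpha$, so $\int f_0\,d^2y=2\pi v\ln(1/\alpha)$. Since $f_0\le\Lambda\pi_\tau$,

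$$\int_{|y|\le r}(f_0)_+\,d^2y\ge2\pi v\left[\ln(1/\alpha)-\alpha^{-1}e^{-r^2/2\tau^2}\right].\tag{C1}$$

*Part (a).* By Eqs. (8) and (9), the signal is real-affine in $y$ and changes by at most $|y|(\rho_R+\rho_L)\le|y|/y_*$. Write it as $s_0+Ly/y_*$ with $\|L\|\le1$. The data can be generated from $z\sim\mathcal N(y/y_*,\mathbb 1_2)$ by adding independent noise of covariance $1-LL^T$ to $s_0+Lz$. Equation (C1) thus applies in the variable $y/y_*$.

The map $y\mapsto w$ is a rotation of the Riemann sphere, with $|dw/dy|=1+|w_0|^2$ at the origin. It takes $|y|\le r$ onto the stated cap. That cap avoids the poles and the equator, so it has eight disjoint conformal images on the sky. All eight produce the same data, so the region must have the stated coverage on each.

On one image, use a stereographic coordinate $\zeta(y)$ with $\zeta(0)=0$, oriented so that it is holomorphic. The area density is $4|\zeta'|^2/(1+|\zeta|^2)^2\ge4|\zeta'|^2\cos^4(\gamma_*/2)$. The mean of $|\zeta'|^2$ over any circle about the origin is at least $|\zeta'(0)|^2$, and $4|\zeta'(0)|^2=j(w_0)(1+|w_0|^2)^2$. Integrating against the radial function $(f_0)_+$ and summing over the images gives Eq. (25).

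By Eq. (11), sky lengths are at most $1/(4\sin\Theta)$ times lengths on the Poincaré sphere. For the benchmark with $r=0.2$, this gives $\gamma_*\le0.395/(4\sin0.523)<0.198$.

*Part (b).* In the notation of Theorem 2, choose a two-column matrix $Q$ such that the columns of $JQ$ are an orthonormal basis of the range of $\Pi$. Then $JQ=\Pi J_wQ_w$, so its $w$ block satisfies $Q_wQ_w^T=\rho^2\Sigma$.

For $|y|\le r$, the source $\vartheta_0+Qy/\rho$ has signal $\rho s(\vartheta_0)+JQy+O(1/\rho)$. Its data are within total variation distance $O(1/\rho)$ of a unit Gaussian shift in $y$. Apply Eq. (C1), with $\alpha+O(1/\rho)$ in place of $\alpha$, to the part of each of the eight images with $|y|\le r$.

Each such part has $y$-area at most $\pi r^2$. Passing between the two models therefore changes its expectation by $O(1/\rho)$, and true parameters outside the disc contribute at most $\pi r^2e^{-r^2/2\tau^2}$ to its mean. The sky area element is $j(w_0)\sqrt{\det\Sigma}\,[1+O(1/\rho)]\,d^2y$. Letting $\rho\to\infty$, and then $r\to\infty$ with $\tau=\sqrt r$, proves the claim. ∎
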